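\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[noabbrev,capitalize,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\tr}{tr}

\title{Local commonness is governed by odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph $H$ is locally common if the random red/blue coloring minimizes the monochromatic density of $H$ among all nearby colorings, and weakly locally common if it does so along every line. The problem of characterizing these graphs goes back to Cs\'oka, Hubai and Lov\'asz. We solve it for weakly locally common graphs by giving a finite semialgebraic criterion; in particular, the property is decidable. For locally common graphs we give an explicit criterion in terms of $K_4$, the short odd cycles of $H$, and the signs of two integers. It decides every graph unless one of these integers is zero.

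Our perturbations are built from tensor powers of balanced kernels, each of which isolates a single odd cycle in the expansion of the monochromatic density.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{kernel} is a bounded symmetric measurable function $U:\Omega^2\to\R$, where $\Omega$ is a standard probability space (possibly finite). For a finite simple graph $H$, write
\[t(H,U):=\int_{\Omega^{V(H)}}\prod_{uv\in E(H)}U(x_u,x_v)\,d\mathbf x .\]
When $\|U\|_\infty\le 1$, the pair $(1\pm U)/2$ describes a limit of red/blue colorings of complete graphs, and $U\equiv0$ is the random coloring. The relative excess of monochromatic copies of $H$ over the random coloring is
\begin{equation}\label{eq:expansion}
p_H(U):=\frac{t(H,1+U)+t(H,1-U)}{2}-1=\sum_F t(F,U),
\end{equation}
where $F$ ranges over the subgraphs of $H$ with no isolated vertices and a positive even number of edges. The graph $H$ is \emph{common} if $p_H(U)\ge0$ whenever $\|U\|_\infty\le1$.

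Erd\H{o}s \cite{Erdos} conjectured that all cliques are common, and Burr and Rosta \cite{BR} that all graphs are. Sidorenko \cite{Sid} disproved the second conjecture and Thomason \cite{Tho} the first. Jagger, \v{S}\v{t}ov\'{\i}\v{c}ek and Thomason \cite{JST} then showed that no graph containing $K_4$ is common. No characterization of common graphs is known.

Following work of Franek and R\"odl \cite{FR}, Cs\'oka, Hubai and Lov\'asz \cite{CHL} introduced two local versions of the problem. The graph $H$ is
\begin{itemize}
\item \emph{locally common} if there is $\eps>0$ such that $p_H(U)\ge0$ whenever $\|U\|_\infty\le\eps$;
\item \emph{weakly locally common} if for every kernel $U$ we have $p_H(\eps U)\ge0$ for all small enough $\eps>0$.
\end{itemize}
They proved that a graph containing $K_4$ is weakly locally common but not locally common, and that some connected graphs are not weakly locally common. They left the characterization open. Results of Lov\'asz \cite{Lov} and of Fox and Wei \cite{FW} on the local Sidorenko property show that forests and graphs whose girth is even are locally common. The furthest progress on the weak notion is due to Hancock, Kr\'al', Krnc and Volec \cite{HKKV}. They analyzed the first twelve terms of the Taylor series of $p_H(\eps U)$ and sorted all graphs into three classes: weakly locally common, not weakly locally common, and undetermined. Our first result determines every graph.

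\begin{theorem}\label{thm:weak}
There is an algorithm that decides whether a given graph is weakly locally common.
\end{theorem}

The algorithm tests whether certain explicit systems of polynomial equations and inequalities have a real solution; see \cref{thm:criterion}. By contrast, general inequalities between subgraph densities are undecidable, both for graphons \cite{HN} and for signed kernels \cite{BRW}.

For local commonness the answer is much more explicit. Let $g=g(H)$ be the length of a shortest even cycle of $H$, with $g=\infty$ if there is none. Call a cycle of $H$ \emph{short} if its length is at most $g/2$. Short cycles are necessarily odd.

\begin{theorem}\label{thm:local}
Let $H$ be a graph with $e$ edges and degrees $d_v$.
\begin{enumerate}
\item If $H$ has no short cycle, then $H$ is locally common if and only if it is $K_4$-free.
\item If $H$ has short cycles of two different lengths, then $H$ is not locally common.
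\item Suppose that $H$ has $a\ge1$ short cycles, all of length $\ell$, and that $a_v$ of them contain $v$. Set
\begin{align*}
D_1&:=e(e-1)a(a-1)-a^2(e-\ell)^2,\\
D_0&:=4\sum_v\binom{d_v}{2}\sum_v\binom{a_v}{2}-\Big(\sum_v a_v(d_v-2)\Big)^2 .
\end{align*}
If $D_1<0$ or $D_0<0$, then $H$ is not locally common. If $D_1>0$, and either $D_0>0$ or every short cycle is a component of $H$, then $H$ is locally common.
\end{enumerate}
\end{theorem}

The ``only if'' direction of (1) is the result of \cite{CHL} quoted above. We stress that \cref{thm:local} is not quite a full classification: we leave open the remaining graphs in (3), all of which have $D_0D_1=0$. Both behaviors occur among them (see \cref{sec:limits}).

Common graphs are locally common, so we also obtain a new obstruction to commonness.

\begin{corollary}\label{cor:common}
If a common graph has a short cycle, then all its short cycles have the same length $\ell$, and they cover at least an $\ell/(2\ell-1)$ fraction of its edges. In particular, a $C_4$-free common graph that contains a triangle has at least $3/5$ of its edges in triangles.
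\end{corollary}

Finally, the choice of norm matters. Say that $H$ is \emph{locally common in the cut norm} if $p_H(U)\ge0$ for all $U$ with $\|U\|_\infty\le1$ and sufficiently small cut norm.

\begin{proposition}\label{prop:cut}
The disjoint union of $C_4$, $20$ triangles and $1936$ edges is locally common, but is not locally common in the cut norm.
\end{proposition}

\subsection{Overview of the Proof}
Our perturbations resemble those by which Jain, Michelen and Wei \cite{JMW} showed that $G(n,p)$ never locally maximizes an induced density. Faced with an expansion like \eqref{eq:expansion}, they tensor with a balanced kernel to remove unwanted terms, take a high tensor power so that one term dominates, and use one more factor to set its sign. The resulting perturbation depends non-linearly on its size. In their work the isolated term is a clique. Here it is an odd cycle, and its competitor is $t(C_g,U)$, which is positive for every non-zero $U$. \Cref{prop:isolate} gives a balanced kernel that has any prescribed density on one odd cycle shorter than $g$, has density zero on the other relevant odd cycles, and has negligible density on $C_g$. (Controlling cycle densities through the spectrum is also a theme of \cite{CHL,HKKV}.)

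For \cref{thm:weak}, note that a subgraph of $H$ with at most $g$ edges is either $C_g$ or is glued together from bridges and odd cycles in a tree-like way. Our kernels let us give the odd cycles arbitrary weights, independently of the bridges. Once these weights are free parameters, Carath\'eodory's theorem reduces the problem to a probability space of bounded size. Terms with more than $g$ edges matter only if all earlier coefficients vanish, and we show that in this case it suffices to consider kernels of bounded rank.

For \cref{thm:local}, we scale the kernel that isolates $C_\ell$ by $s^{1/\ell}$, so that edges and short cycles of every length contribute at the same order $s$. The leading part of \eqref{eq:expansion} is then given by two quadratic forms, whose discriminants are $-D_0$ and $-D_1$. Such non-linear scaling is necessary. For instance, the triangle with a pendant edge has $p_H(U)=0$ for balanced $U$ and a positive $\eps^2$ coefficient otherwise, so it is weakly locally common, and yet it has $D_1<0$.

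The remaining task is to show that all other terms are negligible, uniformly over small perturbations. Following Lov\'asz \cite{Lov} and Fox and Wei \cite{FW}, we compare them with $t(C_g,U)$ using the Cauchy--Schwarz and H\"older inequalities. The new difficulty is that $H$ may contain cycles much shorter than $g$. We handle this with a decomposition theorem from structural graph theory, which shows that the $2$-connected subgraphs we cannot bound have an odd number of edges. They therefore do not appear in \eqref{eq:expansion}.

\subsection{Organization of the paper}
In \cref{sec:tensor} we construct the perturbations, and in \cref{sec:weak} we use them to prove \cref{thm:weak}. In \cref{sec:local} we prove \cref{thm:local}, assuming an estimate for the error terms (\cref{prop:key}), and discuss its limitations. The estimate is proved in \cref{sec:key}.

\section{Isolating an odd cycle}\label{sec:tensor}

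From now on $H$ has $n\ge2$ vertices, $g=g(H)$, and
\[L:=\{\ell\text{ odd}: 3\le\ell\le n,\ \ell<g\}.\]
We set $t(C_\infty,U):=0$. We regard a kernel $U$ as a self-adjoint operator on $L^2(\Omega)$, so that $t(C_j,U)$ is the sum of the $j$th powers of its eigenvalues for $j\ge3$. The kernel is \emph{balanced} if $\int U(x,y)\,dy=0$ for almost every $x$. The tensor product of kernels on $\Omega$ and $\Omega'$ is $(U\otimes U')((x,x'),(y,y')):=U(x,y)U'(x',y')$. It satisfies
\[t(F,U\otimes U')=t(F,U)\,t(F,U')\]
for every graph $F$.

By a \emph{Cayley kernel} we mean a kernel on some $\F_2^m$ of the form $B(x,y)=\sum_i\lambda_i\chi_i(x+y)$, where the $\chi_i$ are distinct non-trivial characters. It is balanced and translation invariant, and $t(C_j,B)=\sum_i\lambda_i^j$. Any finite list of reals $\lambda_i$ may be used, and a tensor product of Cayley kernels is a Cayley kernel.

\begin{proposition}\label{prop:isolate}
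For every $\ell\in L$, $y\in\R$ and $\eta>0$, there is a Cayley kernel $B$ with
\[t(C_\ell,B)=y,\qquad t(C_j,B)=0\ \text{ for all } j\in L\setminus\{\ell\},\qquad t(C_g,B)\le\eta .\]
\end{proposition}
\begin{proof}
Let $Z_j$ be a Cayley kernel whose list consists of one $2$ and $2^j$ copies of $-1$. For odd $i\ge3$ we have $t(C_i,Z_j)=2^i-2^j$, which vanishes only when $i=j$. Let $Y$ have the list $1,1$, so that $t(C_i,Y)=2$ for all $i\ge3$. Take
\[B:=c\cdot Y^{\otimes N}\otimes\bigotimes_{j\in L\setminus\{\ell\}}Z_j .\]
Then $t(C_j,B)=0$ for $j\in L\setminus\{\ell\}$, and $t(C_\ell,B)=c^\ell2^N\alpha$ with $\alpha\ne0$ independent of $N$. As $\ell$ is odd, we may choose $c\in\R$ to make this equal to $y$. If $g$ is finite, then $t(C_g,B)=O(c^g2^N)=O(2^{N(1-g/\ell)})$, which is at most $\eta$ for large $N$.
\end{proof}

Several such kernels can be added without interfering. For a kernel $K$, write
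\[K[z_1,\dots,z_j]:=K(z_1,z_2)K(z_2,z_3)\cdots K(z_j,z_1).\]

\begin{lemma}\label{lem:sum}
Let $K_0,\dots,K_r$ be kernels on $\Omega_0$, and let $B_1,\dots,B_r$ be Cayley kernels on groups $\Gamma_1,\dots,\Gamma_r$. Write points of $\Omega_0\times\Gamma_1\times\dots\times\Gamma_r$ as $x=(z,\xi)$ with $z\in\Omega_0$, and set
\[U(x,x'):=K_0(z,z')+\sum_{i=1}^rK_i(z,z')B_i(\xi_i,\xi_i').\]
Then the average of $U(x,x')$ over $\xi'$ is $K_0(z,z')$. For $j\ge3$, the average of $U[x_1,\dots,x_j]$ over the group coordinates of $x_2,\dots,x_j$ is
\[K_0[z_1,\dots,z_j]+\sum_{i=1}^r t(C_j,B_i)\,K_i[z_1,\dots,z_j].\]
\end{lemma}
\begin{proof}
The first claim holds because the $B_i$ are balanced. For the second, expand the product. If a term uses $B_i$ on some but not all edges of the cycle, then at least two vertices meet exactly one such edge. One of them is not $x_1$, and averaging over its $\Gamma_i$-coordinate gives zero. The term that uses $B_i$ on every edge contributes $t(C_j,B_i)K_i[z_1,\dots,z_j]$, by translation invariance.
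\end{proof}

\section{Proof of \cref{thm:weak}}\label{sec:weak}

Let $c_k(U)$ be the sum of the terms of \eqref{eq:expansion} with $k$ edges. Call $U$ \emph{bad} if the sequence $c_2(U),c_4(U),\dots$ has a non-zero entry and the first such entry is negative. Since $p_H(\eps U)=\sum_k\eps^kc_k(U)$, the graph $H$ is weakly locally common exactly when there is no bad kernel.

A \emph{cactus} will mean a graph on at most $n$ vertices in which every block is an edge or a cycle with length in $L$. A $2$-connected graph that is not a cycle contains two vertices joined by three internally disjoint paths, and hence contains an even cycle. So each graph in \eqref{eq:expansion} with at most $g$ edges is a cactus or a copy of $C_g$.

\begin{definition}
A \emph{model} $\fM$ of order $m$ consists of a probability measure $\mu$ of full support on $[m]$, a kernel $A$ on $([m],\mu)$, and, for each $\ell\in L$, a function $T_\ell:[m]^\ell\to\R$ invariant under cyclic shifts and reversal of its arguments. For a cactus $F$, set
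\[t(F,\fM):=\int\prod_{\text{bridges }uv}A(x_u,x_v)\prod_{\text{cycles }v_1\cdots v_\ell}T_\ell(x_{v_1},\dots,x_{v_\ell})\,d\mu^{V(F)},\]
and set $t(C_g,\fM):=t(C_g,A)$. This defines $c_k(\fM)$ for even $k\le g$. The model is \emph{bad} if these numbers are not all zero and the first non-zero one is negative.
\end{definition}

Let $R$ be the number of connected rooted cacti, up to isomorphism and including the single vertex. Let $M:=(n+1)^R+1$.

\begin{theorem}\label{thm:criterion}
The graph $H$ fails to be weakly locally common if and only if there is a bad model of order at most $M$, or a bad kernel on a probability space with at most $M$ points.
\end{theorem}

Both conditions are existential sentences about finitely many real numbers, with integer coefficients computable from $H$. So \cref{thm:weak} follows from \cref{thm:criterion} and Tarski's decision procedure \cite{Tarski}. To prove \cref{thm:criterion}, we pass from models to kernels and back.

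\begin{lemma}\label{lem:realize}
For every model $\fM$ and $\eta>0$, there is a kernel $U$ such that $t(F,U)=t(F,\fM)$ for every cactus $F$, and $|t(C_g,U)-t(C_g,\fM)|\le\eta$.
\end{lemma}
\begin{proof}
Let $\Omega_0:=[m]\times\prod_{\ell\in L}\Z_\ell$, with the product of $\mu$ and uniform measures. For $\ell\in L$ and $w:\Z_\ell\to[m]$, define a kernel on $\Omega_0$ by
\[K_{\ell,w}((i,a),(j,b)):=\mathbf 1\big[\,b_\ell-a_\ell=\pm1,\ i=w(a_\ell),\ j=w(b_\ell)\,\big].\]
Put $T'_\ell(i_1,\dots,i_\ell):=T_\ell(i_1,\dots,i_\ell)-A[i_1,\dots,i_\ell]$. Let $B_{\ell,w}$ be given by \cref{prop:isolate} with
\[y=\tfrac12\,\ell^{\ell-1}\,T'_\ell(w(1),\dots,w(\ell)).\]
Form $U$ as in \cref{lem:sum}, using $K_0=A$ and all the pairs $(K_{\ell,w},B_{\ell,w})$. Let $\pi$ denote the projection to $[m]$.

Fix a point $x_1$. By \cref{lem:sum}, the average of $U(x_1,x_2)$ given $\pi(x_2)$ is $A(\pi(x_1),\pi(x_2))$. We claim that, for $\ell\in L$, the average of $U[x_1,\dots,x_\ell]$ given $\pi(x_2),\dots,\pi(x_\ell)$ is $T_\ell(\pi(x_1),\dots,\pi(x_\ell))$.

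By \cref{lem:sum}, only $A$ and the kernels $K_{\ell,w}$ with this value of $\ell$ contribute. Since $\ell$ is odd, a closed walk of length $\ell$ in $\Z_\ell$ with steps $\pm1$ goes once around the cycle. Each of the two directions has probability $\ell^{-(\ell-1)}$. For each direction, exactly one $w$ is consistent with $\pi(x_1),\dots,\pi(x_\ell)$, and it is a shift or reversed shift of this sequence. The total contribution of the $K_{\ell,w}$ is therefore $T'_\ell(\pi(x_1),\dots,\pi(x_\ell))$, which proves the claim.

Now let $F$ be a cactus. Condition on $\pi(x_v)$ for all $v$, and integrate out the leaf blocks of $F$ one at a time. This gives $t(F,U)=t(F,\fM)$. Finally, \cref{lem:sum} gives
\[t(C_g,U)=t(C_g,A)+\sum_{\ell,w}t(C_g,K_{\ell,w})\,t(C_g,B_{\ell,w}),\]
and \cref{prop:isolate} lets us make the sum as small as we wish.
\end{proof}

For the converse we use the following standard form of Carath\'eodory's theorem; see \cite{BT}.

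\begin{fact}\label{fact:cara}
Given $N$ bounded measurable functions on a probability space, there is a probability measure supported on at most $N+1$ points under which they have the same integrals.
\end{fact}

For a graph $F$ with root $r$, let $h_{F,r}(x)$ be the integral defining $t(F,U)$ with $x_r=x$ held fixed. Rooted densities in a model are defined in the same way.

\begin{lemma}\label{lem:compress}
For every kernel $U$ there is a model $\fM$ of order at most $M$ such that $t(F,\fM)=t(F,U)$ for every cactus $F$. If $g$ is finite, we may also ensure that $t(C_g,\fM)\le t(C_g,U)$, with equality only if $U$ has rank at most $R$.
\end{lemma}
\begin{proof}
Let $\cF\subseteq L^2(\Omega)$ be the span of the functions $h_{F,r}$ over all connected rooted cacti. Then $1\in\cF$ and $\dim\cF\le R$. Apply \cref{fact:cara} to the pairwise products of these functions. We obtain a measure $\mu$ on at most $R^2+1\le M$ points for which the restriction map $\iota:\cF\to L^2(\mu)$ is an isometry. Let $P$ be the orthogonal projection onto $\cF$, and let $J:=\iota P$. Then $J^*$ maps $L^2(\mu)$ into $\cF$, and $J^*\iota$ is the identity on $\cF$.

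Let $A$ be the kernel of the operator $JUJ^*$. Define $T_\ell$ by requiring that, for all $u_1,\dots,u_\ell\in L^2(\mu)$,
\[\int T_\ell(x_1,\dots,x_\ell)\prod_i u_i(x_i)\,d\mu^\ell=\int_{\Omega^\ell}U[x_1,\dots,x_\ell]\prod_i(J^*u_i)(x_i)\,d\mathbf x .\]
The function $T_\ell$ has the required symmetries, so this defines a model $\fM$.

We show by induction on the number of vertices that the rooted density in $\fM$ of a connected rooted cactus $(F,r)$ is $\iota h_{F,r}$. This is clear for a single vertex. Otherwise there are three cases.
\begin{itemize}
\item If $r$ lies in several blocks, then $F$ is obtained by gluing two smaller cacti at $r$, and both sides are multiplicative.
\item If the only block containing $r$ is an edge $rs$, then the rooted density in $\fM$ is $JUJ^*\iota h_{F-r,s}=JUh_{F-r,s}=Jh_{F,r}=\iota h_{F,r}$.
\item If the only block containing $r$ is a cycle $rv_2\cdots v_\ell$, let $F_i$ be the cactus hanging from $v_i$, and take $u_i=\iota h_{F_i,v_i}$ for $i\ge2$ in the definition of $T_\ell$. This shows that the rooted density in $\fM$ has inner product $\langle J^*u_1,h_{F,r}\rangle=\langle u_1,\iota h_{F,r}\rangle$ with every $u_1$.
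\end{itemize}
Integrating over the root and multiplying over components gives $t(F,\fM)=t(F,U)$ for every cactus.

Suppose that $g$ is finite. Choose an orthonormal basis $(\psi_i)$ of $L^2(\Omega)$ whose first $\dim\cF$ members lie in $\cF$ and are eigenvectors of $PUP$. As $g$ is even, Jensen's inequality gives
\[t(C_g,U)=\sum_i\langle\psi_i,U^g\psi_i\rangle\ge\sum_{i\le\dim\cF}\langle\psi_i,U\psi_i\rangle^g=\tr(PUP)^g=t(C_g,A).\]
Equality forces $U\psi_i=0$ for all $i>\dim\cF$, and then $U$ has rank at most $R$.
\end{proof}

\begin{proof}[Proof of \cref{thm:criterion}]
If $\fM$ is a bad model, then \cref{lem:realize} gives a kernel $U$ with $c_k(U)=c_k(\fM)$ for $k<g$ and with $c_g(U)$ arbitrarily close to $c_g(\fM)$. For small $\eta$ this kernel is bad. This proves the ``if'' direction.

Conversely, let $U$ be bad, and let $\fM$ be given by \cref{lem:compress}. If $g=\infty$ then $\fM$ is bad, so assume that $g$ is finite. We have $c_k(\fM)=c_k(U)$ for $k<g$ and $c_g(\fM)\le c_g(U)$. Hence either $\fM$ is bad, or $c_k(\fM)=c_k(U)=0$ for all $k\le g$.

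In the latter case $t(C_g,\fM)=t(C_g,U)$. Thus $U(x,y)=\sum_{i\le R}\lambda_i\psi_i(x)\psi_i(y)$ almost everywhere, for some bounded functions $\psi_i$. The density in $U$ of any subgraph of $H$ is a polynomial in the $\lambda_i$ and the moments $\int\prod_i\psi_i^{\alpha_i}$ with $0\le\alpha_i\le n$. By \cref{fact:cara}, there is a measure on at most $M$ points with the same moments. On this space, $\sum_i\lambda_i\psi_i(x)\psi_i(y)$ is a bad kernel.
\end{proof}

\section{Proof of \cref{thm:local}}\label{sec:local}

We first record how short cycles can meet.

\begin{lemma}\label{lem:short}
Short cycles are chordless, and two distinct short cycles share at most one vertex.
\end{lemma}
\begin{proof}
A short cycle together with a chord, or the union of two short cycles sharing two or more vertices, is a $2$-connected graph on fewer than $g$ vertices that is not a cycle. It would contain an even cycle of length less than $g$.
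\end{proof}

Call an edge or a short cycle of $H$ a \emph{piece}. Write $|P|$ for the number of edges of a piece $P$, and let $\Lambda$ be the set of all values of $|P|$. By \cref{lem:short}, two edge-disjoint pieces share at most one vertex. For $y\in\R^\Lambda$, define
\[Q_1(y):=\sum_{\{P,P'\}}y_{|P|}y_{|P'|},\qquad Q_0(y):=\sum_{\{P,P'\}:\,V(P)\cap V(P')\ne\emptyset}y_{|P|}y_{|P'|},\]
where both sums are over unordered pairs of edge-disjoint pieces.

Given a kernel $U$ and $\ell\in\Lambda$, let $f_\ell$ be the rooted density of a piece with $\ell$ edges. Thus $f_1(x)=\int U(x,y)\,dy$, and $f_\ell=h_{C_\ell,r}$ for $\ell\ge3$. Set $m_\ell:=\int f_\ell$, $f:=(f_\ell)_{\ell\in\Lambda}$ and $m:=(m_\ell)_{\ell\in\Lambda}$. Let $N_g$ be the number of $g$-cycles in $H$. The following estimate is proved in \cref{sec:key}.

\begin{proposition}\label{prop:key}
Suppose that $H$ is $K_4$-free. There is $C=C(H)$ such that every kernel $U$ with $\eps:=\|U\|_\infty\le1$ satisfies
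\[\Big|\,p_H(U)-Q_1(m)-\int Q_0(f(x)-m)\,dx-N_g\,t(C_g,U)\Big|\le C\eps\Big(t(C_g,U)+\sum_{\ell\in\Lambda}\|f_\ell\|_2^2\Big).\]
If every short cycle is a component of $H$, then $\|f_\ell\|_2^2$ may be replaced by $m_\ell^2$ for all $\ell\ge3$.
\end{proposition}

\begin{proof}[Proof of \cref{thm:local}]
A graph containing $K_4$ has no short cycle, and it is not locally common by \cite{CHL}. If $H$ is a matching, then $p_H(U)=\frac12\big((1+m_1)^e+(1-m_1)^e\big)-1\ge0$. So we may assume that $H$ is $K_4$-free and has two adjacent edges.

\medskip\noindent\textbf{Step 1: if $Q_0$ and $Q_1$ are positive definite, then $H$ is locally common.}
We have $\|f_\ell\|_2^2=m_\ell^2+\|f_\ell-m_\ell\|_2^2$, and $N_g\ge1$ if $g$ is finite. Hence the main terms in \cref{prop:key} add up to at least
\[c\Big(t(C_g,U)+\sum_{\ell\in\Lambda}\|f_\ell\|_2^2\Big)\]
for some $c=c(H)>0$. Thus $p_H(U)\ge0$ when $\eps\le\min(1,c/C)$.

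If every short cycle is a component, then $Q_0(y)$ is a positive multiple of $y_1^2$. By the last sentence of \cref{prop:key}, the same argument then needs only that $Q_1$ is positive definite.

\medskip\noindent\textbf{Step 2: if $Q_0$ or $Q_1$ takes a negative value, then $H$ is not locally common.}
Suppose that $Q_i(y)<0$. If $i=1$, let $\Omega_0$ be a single point, and set $A=1$, $\phi=1$ and $\kappa=1$. If $i=0$, let $\Omega_0=\{\pm1\}$ with the uniform measure, and set $A(z,z')=2z\,\mathbf 1[z=z']$, $\phi(z)=z$ and $\kappa=2$. In both cases, the rooted edge density of $A$ is $\phi$, its rooted $C_\ell$-density is $\kappa\phi$ for every odd $\ell\ge3$, and $t(C_g,A)\le2$.

Fix $\eta>0$. For $\ell\in\Lambda\setminus\{1\}$, let $B_\ell$ be given by \cref{prop:isolate} with $t(C_\ell,B_\ell)=y_\ell/\kappa$. For $0<s\le1$, use \cref{lem:sum} to form
\[U_s:=sy_1A+\sum_{\ell\in\Lambda\setminus\{1\}}s^{1/\ell}A\otimes B_\ell .\]
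As $s\to0$ we have $\|U_s\|_\infty\to0$, and \cref{lem:sum} gives $f_\ell=sy_\ell\phi+O(s^3)$ for every $\ell\in\Lambda$. Short cycles have $g/\ell\ge2$, so the same lemma gives $t(C_g,U_s)\le2n\eta s^2+O(s^4)$. Now $\phi^2=1$, and $\int\phi$ is $1$ if $i=1$ and $0$ if $i=0$. Therefore \cref{prop:key} yields
\[p_H(U_s)\le\big(Q_i(y)+2nN_g\eta+o(1)\big)s^2 .\]
This is negative if first $\eta$ and then $s$ is chosen small enough.

\medskip\noindent\textbf{Step 3: computing the forms.}
In case (1), $\Lambda=\{1\}$ and both forms are positive multiples of $y_1^2$.

In case (2), choose $y\ne0$ with $y_1=0$ and $\sum_Py_{|P|}=0$. Distinct short cycles are edge-disjoint, so $Q_1(y)=-\frac12\sum_Py_{|P|}^2<0$.

In case (3), \cref{lem:short} gives
\begin{align*}
Q_1(y)&=\binom e2y_1^2+a(e-\ell)\,y_1y_\ell+\binom a2y_\ell^2,\\
Q_0(y)&=\sum_v\Big(\binom{d_v}2y_1^2+a_v(d_v-2)\,y_1y_\ell+\binom{a_v}2y_\ell^2\Big).
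\end{align*}
The coefficients of $y_1^2$ are positive, and the discriminants are $-D_1$ and $-D_0$. So $Q_i$ is positive definite if $D_i>0$, and it takes a negative value if $D_i<0$.
\end{proof}

\begin{proof}[Proof of \cref{cor:common}]
By \cref{thm:local}, all short cycles have the same length $\ell$, and $D_1\ge0$. This inequality rearranges to $e^2\le(2\ell-1)ae+e-a\ell^2$, so $e\le(2\ell-1)a$. The short cycles are edge-disjoint and hence cover $a\ell$ edges. In a $C_4$-free graph, every triangle is short.
\end{proof}

\subsection{Limitations of the criterion}\label{sec:limits}
When $D_1=0$, higher-order terms come into play. An odd cycle has $D_1=0$ and is common \cite{Sid}. The disjoint union $H$ of two triangles and three edges also has $D_1=0$ (such unions were studied by Lee and Noel \cite{LN}). Take $U=x+V$, where $x$ is a constant and $V$ is balanced with $t(C_3,V)=y$. Then
\[t(H,1\pm U)=(1\pm x)^3\big((1\pm x)^3\pm y\big)^2 .\]
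Let $V$ be a suitable multiple of a fixed Cayley kernel, so that $y=-6x$. Then $\|U\|_\infty\to0$ as $x\to0$, and $p_H(U)=-6x^4+O(x^6)$. So $H$ is not locally common.

The criterion is also specific to the $L^\infty$ norm.

\begin{proof}[Proof of \cref{prop:cut}]
The graph $H$ in question is $K_4$-free with $g=4$, so it is locally common by \cref{thm:local}(1).

Let $q$ be a large power of $2$. Let $S\subseteq\F_q^2$ consist of the non-zero points on $q/4$ distinct lines through the origin, and set $V(z,z'):=\mathbf 1_S(z-z')-|S|/q^2$. This kernel is balanced, and $\|V\|_\infty=3/4+o(1)$. Each non-trivial additive character of $\F_q^2$ is trivial on exactly one line through the origin. Hence the non-zero eigenvalues of $V$ are $3/(4q)$, with multiplicity $(1/4+o(1))q^2$, and $-1/(4q)$, with multiplicity $(3/4+o(1))q^2$. It follows that
\[y:=t(C_3,V)=\frac{3+o(1)}{32q},\qquad t(C_4,V)=\frac{21+o(1)}{256q^2}=\Big(\frac{28}3+o(1)\Big)y^2 .\]
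Let $U:=x+V$ with $x:=-y/100$. Then $\|U\|_\infty\le1$. The cut norm of $U$ is at most its operator norm, which tends to $0$. Moreover,
\[t(H,1\pm U)=\big((1\pm x)^4+t(C_4,V)\big)\big((1\pm x)^3\pm y\big)^{20}(1\pm x)^{1936}.\]
Expanding, we obtain
\[p_H(U)=\binom{2000}2x^2+20\cdot1997\,xy+190y^2+t(C_4,V)+O(q^{-3})=\Big(-\frac{19}2+\frac{28}3+o(1)\Big)y^2<0.\qedhere\]
\end{proof}

\section{Proof of \cref{prop:key}}\label{sec:key}

Fix $U$ with $\eps=\|U\|_\infty\le1$, and put $\gamma:=t(C_g,U)$. For the next three lemmas, assume that $g=2k$ is finite and that $F$ is a subgraph of $H$. Chords are always taken in $F$, and a triangle counts as a chordless cycle. A \emph{segment} of $F$ is a set of $k-1$ consecutive vertices on a chordless cycle of length at least $k+1$. Two segments are \emph{separated} if they are disjoint and no edge of $F$ joins them.

\begin{lemma}\label{lem:analytic}
\leavevmode
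\begin{enumerate}
\item If $F$ has a segment that avoids the vertex $r$, then $\|h_{F,r}\|_2\le\eps^{e(F)-k}\gamma^{1/2}$.
\item If $F$ has two separated segments, or a chordless cycle of length at least $g$, then $|t(F,U)|\le\eps^{e(F)-g}\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use H\"older's inequality for the Schatten norms $\|\cdot\|_{S_p}$ \cite[Chapter~2]{Simon}. Note that $\|U\|_{S_g}^g=\gamma$, and that the operator norm of $U$ is at most $\eps$.

Let $I$ be a segment, and let $u\ne v$ be its two neighbors on its cycle. Let $b$ be the number of edges that meet $I$. Let $\varphi_I$ be the product of $U$ over these edges, integrated over the variables in $I$. Since the cycle is chordless, the $b-k$ edges that meet $I$ and are not on the cycle all end at vertices off the cycle.

Fix all variables outside $I\cup\{u,v\}$. As a function of $(x_u,x_v)$, $\varphi_I$ is then the kernel of an operator $UG_1UG_2\cdots G_{k-1}U$. Here the $G_i$ are multiplication operators whose norms have product at most $\eps^{b-k}$. The Hilbert--Schmidt norm of this operator is at most $\eps^{b-k}\|U\|_{S_{2k}}^k$. Averaging over the fixed variables gives
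\[\|\varphi_I\|_2\le\eps^{b-k}\gamma^{1/2}.\]
Bounding each remaining edge by $\eps$ and applying Jensen's inequality proves (1). If $I$ and $I'$ are separated, then integrating over $I\cup I'$ produces the factor $\varphi_I\varphi_{I'}$, and Cauchy--Schwarz proves the first case of (2).

Finally, suppose that $F$ has a chordless cycle of length $j\ge g$, and fix the variables off the cycle. The integral over the cycle is $\tr(G_1U\cdots G_jU)$, with multiplication operators $G_i$ as before. Its absolute value is at most $\|U\|_{S_j}^j\prod_i\|G_i\|\le\eps^{j-g}\gamma\prod_i\|G_i\|$. Each edge off the cycle contributes a factor of at most $\eps$, which proves the second case.
\end{proof}

\begin{lemma}\label{lem:block}
If $F$ is $2$-connected and is not a short cycle, then for every vertex $r$ it has a segment that avoids $r$.
\end{lemma}
\begin{proof}
It is enough to find a chordless cycle of length at least $k+1$. Suppose instead that every chordless cycle of $F$ is short. If some cycle of $F$ has a chord, take a shortest such cycle. The chord splits it into two chordless cycles with a common edge, contrary to \cref{lem:short}. So every cycle of $F$ is chordless, hence short, hence odd. Being $2$-connected, $F$ is then a single short cycle, a contradiction.
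\end{proof}

The next lemma is where the parity condition in \eqref{eq:expansion} is used. A \emph{hole} is a chordless cycle of length at least $4$. A \emph{wheel} is a hole together with a vertex that has at least three neighbors on it. A \emph{theta}, \emph{pyramid} or \emph{prism} consists of three paths, any two of which induce a hole. In a theta the paths join two vertices, in a pyramid they join an apex to the three vertices of a triangle, and in a prism they join two disjoint triangles. We use the following theorem of Conforti, Cornu\'ejols, Kapoor and Vu\v{s}kovi\'c.

\begin{fact}[\cite{CCKV}]\label{fact:truemper}
A connected graph with no induced theta, pyramid, prism or wheel is a complete graph or a hole, or has a cutset that is a clique.
\end{fact}

\begin{lemma}\label{lem:structure}
If $F$ is $2$-connected and $K_4$-free and has an even number of edges, then it has two separated segments or a chordless cycle of length at least $g$.
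\end{lemma}
\begin{proof}
Suppose first that $k=2$. The graph $F$ is not complete, so it has two non-adjacent vertices. A shortest cycle through a given vertex is chordless, so these two vertices form separated segments.

Now let $k\ge3$, and suppose that $F$ has no chordless cycle of length at least $2k$. Then every chordless cycle of $F$ is odd and has length at most $2k-1$. In a theta or a prism, two of the three paths have lengths of the same parity, and they induce an even hole. So $F$ has no induced theta or prism.

Suppose that $F$ has an induced wheel. The neighbors of the center cut its hole into $b\ge3$ arcs, of lengths $s_1,\dots,s_b$. Each arc forms a chordless cycle with the center, so each $s_i$ is odd. Two consecutive arcs form an even cycle with the center, so $s_i+s_{i+1}\ge2k-2$ for all $i$ modulo $b$. The hole then has length at least $3(k-1)\ge2k$, a contradiction.

Suppose that $F$ has an induced pyramid, with paths $P_1,P_2,P_3$ of lengths $p_1,p_2,p_3$. The hole formed by $P_i$ and $P_j$ has length $p_i+p_j+1$, so $p_i+p_j$ is even and at most $2k-2$. A detour through the third vertex of the triangle gives an even cycle of length $p_i+p_j+2$, which must be at least $2k$. Hence $p_1=p_2=p_3=k-1$. The first $k-1$ vertices of $P_1$, starting at the apex, form a segment. Deleting the apex and its two neighbors from the hole formed by $P_2$ and $P_3$ leaves a path on $2k-4\ge k-1$ vertices. This path contains a second segment, separated from the first, as required.

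It remains to rule out the case in which $F$ has none of the four configurations. We show by induction that every $2$-connected induced subgraph $F'$ of $F$ then has an odd number of edges, which is a contradiction for $F'=F$. This holds if $F'$ is a triangle or a hole. Otherwise, by \cref{fact:truemper}, $F'$ has a clique cutset $K$, and $|K|\in\{2,3\}$. Write $F'=F_1\cup F_2$, where $F_1,F_2$ are smaller induced subgraphs that meet exactly in $K$. Each $F_i$ is $2$-connected: after deleting any one vertex, every remaining vertex of $F_i$ can still reach the rest of the clique $K$ within $F_i$. Therefore
\[e(F')=e(F_1)+e(F_2)-\binom{|K|}2\]
is odd.
\end{proof}

\begin{proof}[Proof of \cref{prop:key}]
We now allow $g=\infty$. Put $\delta:=\gamma+\sum_{\ell\in\Lambda}\|f_\ell\|_2^2$, and let $F$ be a graph in the sum \eqref{eq:expansion}.

Suppose first that $F$ has a single block. Then it is $2$-connected and is not an odd cycle, so it contains an even cycle and $g$ is finite. The copies of $C_g$ contribute $N_g\gamma$. Any other such $F$ has more than $g$ edges, and \cref{lem:analytic,lem:structure} give $|t(F,U)|\le\eps\gamma$.

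Otherwise $F$ has two distinct blocks $F_1,F_2$, each containing at most one cut vertex of $F$. Let $r_i$ be that cut vertex, or any vertex of $F_i$ if there is none. Integrate out the other vertices of $F_1$ and $F_2$, bound each remaining edge by $\eps$, and apply Cauchy--Schwarz. This gives
\begin{equation}\label{eq:leaves}
|t(F,U)|\le\eps^{e(F)-e(F_1)-e(F_2)}\,\|h_{F_1,r_1}\|_2\,\|h_{F_2,r_2}\|_2 .
\end{equation}
If $F_i$ is a piece, then $\|h_{F_i,r_i}\|_2\le\delta^{1/2}$. If it is not, then $g=2k$ is finite and $e(F_i)\ge k+1$, so \cref{lem:analytic,lem:block} give $\|h_{F_i,r_i}\|_2\le\eps\gamma^{1/2}$. Thus $|t(F,U)|\le\eps\delta$ unless $F$ is the union of two edge-disjoint pieces.

Every pair $\{P,P'\}$ of edge-disjoint pieces arises in this way exactly once, because pieces have an odd number of edges and $P,P'$ are the blocks of $P\cup P'$. The corresponding term is $m_{|P|}m_{|P'|}$ if the pieces are vertex-disjoint. If they share a vertex, it is
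\[\int f_{|P|}f_{|P'|}=m_{|P|}m_{|P'|}+\int\big(f_{|P|}-m_{|P|}\big)\big(f_{|P'|}-m_{|P'|}\big).\]
These terms add up to $Q_1(m)+\int Q_0(f(x)-m)\,dx$. This proves the estimate with $C=2^{e(H)}$.

Finally, suppose that every short cycle is a component of $H$. If $F_i$ is a short cycle of length $\ell$, then it is a component of $F$, so the factor $\|h_{F_i,r_i}\|_2$ in \eqref{eq:leaves} may be replaced by $|m_\ell|$.
\end{proof}

\end{document}
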